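\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\ddt{\frac{\d}{\d t}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\H{{\mathcal H}}
\def\V{{\mathcal V}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\Q{{\mathcal Q}}
\def\St{{\mathcal S}}
\def\A{{\mathfrak A}}
\def\bA{{\mathbb A}}
\def\bB{{\mathbb B}}
\def\bL{{\mathbb L}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Exact Dimension of the Thermoelastic Beam Attractor]
{The Exact Dimension of the Global Attractor\\
of the Extensible Thermoelastic Beam System}
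\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system
$$
\begin{cases}
\ptt u-\gamma\partial_{xxtt}u+\partial_{xxxx}u
+\partial_{xx}\theta-\big(\beta+\|\partial_x u\|_{L^2(0,1)}^2\big)\partial_{xx}u=f\\
\pt \theta -\partial_{xx}\theta -\partial_{xxt} u= g
\end{cases}
$$
with hinged or clamped ends, and its analogue for plates. For every
$\beta\in\R$, every $\gamma\geq0$ and all time-independent sources compatible
with finite energy, we show that there is a regular global attractor whose
$\eps$-covering number is comparable with $\eps^{-d}$. The integer $d$ is
explicit: it counts the buckling loads lying strictly below the largest axial
compression attained at an equilibrium. Hence the topological, Hausdorff and
fractal dimensions of the attractor all equal $d$, and its $d$-dimensional
measure is positive and finite. No hyperbolicity or transversality is assumed.
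The upper bound follows from a covering theorem for smooth gradient systems,
based on Yomdin's reparametrization method.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Given $\beta\in\R$ and $\gamma\geq 0$, we deal with the equations
\begin{equation}
\label{PROB}
\begin{cases}
\displaystyle
\ptt u-\gamma\partial_{xxtt}u+\partial_{xxxx}u
+\partial_{xx}\theta-\Big(\beta+\int_0^1|\partial_x u|^2\d x\Big)\partial_{xx}u=f,\\
\pt \theta -\partial_{xx}\theta -\partial_{xxt} u= g,
\end{cases}
\end{equation}
for $x\in(0,1)$ and $t>0$. At both endpoints $u=\theta=0$, and each endpoint
is either hinged ($\partial_{xx}u=0$) or clamped ($\partial_xu=0$).

This is the thermoelastic version of the extensible beam of
Woinowsky-Krieger~\cite{W}. The unknowns are the deflection $u$ and the thermal
variable $\theta$. The parameter $\gamma$ measures the rotational inertia,
$-\beta$ is the axial compression of the straight beam, and the load $f$ and
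the heat source $g$ do not depend on time.

Giorgi, Naso, Pata and Potomkin~\cite{GNPP} proved that, for hinged ends and
$f,g\in L^2$, the system has a global attractor $\A$, bounded in
$H^4\times H^2\times H^2$ (in $H^4\times H^3\times H^2$ if $\gamma>0$) and of
finite fractal dimension. They also outlined an extension to clamped ends.
Independently, Bucci and Chueshov~\cite{BUC} constructed a regular attractor for
a more general model, with a bound on the dimension independent of $\gamma$.
Attractors have been obtained for other heat conduction laws as well
(see, e.g., \cite{DLPQ,POT}), and the equilibria of the hinged beam are analyzed
in~\cite{CZGP}. To our knowledge, the value of the dimension has not been
determined for any of these models.

The aim of this paper is to compute it. The system has a Lyapunov functional,
so that $\A$ is the union of the unstable sets of the equilibria. When these are
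hyperbolic, it is classical that the {\it Hausdorff} dimension of $\A$ is the
largest instability index~\cite{BV}. The {\it fractal} dimension is more
delicate, because it also detects how the unstable manifolds fold and accumulate
on one another. The general upper bounds, obtained either by volume contraction
(see \cite{ZEL}) or by iterating the local unstable manifolds~\cite{BCCL},
involve ratios of expansion and contraction rates, and may be far larger than
the index. Ilyin, Kostianko and Zelik~\cite{IKZ} leave the resulting gap open
for gradient damped wave equations, and report examples of gradient systems in
which the two dimensions differ. In our case there is a second obstacle: since
we allow all values of $\beta$, $f$ and $g$, the equilibria may be degenerate
and, for plates, may form continua.

Our results are the following.
\begin{itemize}
\item[(i)] The least number of $\eps$-balls covering $\A$ lies between two
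positive multiples of $\eps^{-d}$, with $d$ given by the explicit formula
\eqref{DIM}. This holds for all values of the parameters, bifurcation values
included.
\item[(ii)] The existence and regularity theorem of \cite{GNPP} extends to the
largest possible class of sources, which contains concentrated forces and
couples, and to all the boundary conditions above. The velocity on the
attractor is bounded in $H^4$.
\item[(iii)] For any $C^\infty$ gradient system in a Hilbert space whose
equilibria are hyperbolic and of finite index, the fractal dimension of the
global attractor equals the largest index. So the gap mentioned above closes
whenever the semigroup is infinitely smooth.
\end{itemize}
Point (ii) needs only standard semigroup techniques. For (i) and (iii) we use
the method by which Yomdin~\cite{YOM} and Gromov~\cite{GRO} bounded volume growth
by topological entropy, which vanishes for a gradient system. We combine it with
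a shadowing argument and with an analysis of the equilibrium of highest energy.

\subsection*{Plan of the paper}
Section~2 contains the functional setting, and Section~3 the statement of the
main theorem. In Section~4 we prove the covering theorem for gradient systems,
which is independent of the rest. The main theorem is proved in Section~5.

\section{The Abstract Problem}

\subsection{Notation}
Let $A$ be a strictly positive selfadjoint operator with compact inverse on an
infinite-dimensional real Hilbert space $(H,\l\cdot,\cdot\r,\|\cdot\|)$.
As in \cite{GNPP}, we put
$$H^r=\D(A^{r/4}),\qquad \l u,v\r_r=\l A^{r/4}u,A^{r/4}v\r,\qquad
\|u\|_r=\|A^{r/4}u\|.$$
We write $B=A^{1/2}$, and we use $\l\cdot,\cdot\r$ also for duality pairings.

The mechanical boundary conditions are encoded in a closed subspace $V$ of
$H^2$, dense in $H^1$. Thus $H^{-1}\subset V^*$. We define the isomorphism
$A_\star:V\to V^*$ by $\l A_\star u,\phi\r=\l u,\phi\r_2$, and we set
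$\D(A_\star)=A_\star^{-1}H$, normed by $\|A_\star u\|$. Throughout the paper we
assume that
\begin{equation}
\label{V1}
\|A_\star u\|_{-1}^2\leq C\|u\|_2\|A_\star u\|,\quad\forall u\in\D(A_\star),
\end{equation}
and that for every $\nu>0$ there is $C_\nu$ such that
\begin{equation}
\label{V2}
|\l u,\phi\r_2|\leq\nu\|u\|_2\|\phi\|_2+C_\nu\|A_\star u\|_{-1}\|\phi\|_1,
\quad\forall u\in A_\star^{-1}H^{-1},\ \forall\phi\in H^2.
\end{equation}

For $\gamma\geq0$, let $M=1+\gamma B$. Let $H_\gamma$ be $H$ if $\gamma=0$ and
$H^1$ if $\gamma>0$, with norm $|v|_\gamma^2=\|v\|^2+\gamma\|v\|_1^2$, so that
$M$ is an isometry of $H_\gamma$ onto $H_\gamma^*$. The phase space and the
regular space are
$$\H=V\times H_\gamma\times H,\qquad \V=\D(A_\star)\times\D(A_\star)\times H^2.$$
Finally, $N_\eps(K)$ is the least number of closed balls of radius $\eps$
covering a set $K$, and
$$\dim_F K=\limsup_{\eps\to0}\frac{\log N_\eps(K)}{\log(1/\eps)}$$
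is its fractal dimension.

\subsection{The concrete problem}
The abstract problem of \cite{GNPP} corresponds to $V=H^2$. Then $A_\star=A$
and $\|A_\star u\|_{-1}=\|u\|_3$, so \eqref{V1}-\eqref{V2} hold for every $A$.

To include clamped beams and plates, let $\Omega\subset\R^n$ be a smooth bounded
domain, and let $\Gamma_0$ be a union of connected components of
$\partial\Omega$. Take $H=L^2(\Omega)$, let $B=-\Delta$ with Dirichlet
conditions, and set
$$V=\{u\in H^2(\Omega)\cap H_0^1(\Omega):
\partial_{\boldsymbol n}u=0\text{ on }\Gamma_0\}.$$
Elliptic regularity~\cite{LM} gives
$\|u\|_{H^4(\Omega)}\leq C\|A_\star u\|$ and
$\|u\|_{H^3(\Omega)}\leq C\|A_\star u\|_{-1}$. Since
$\|A_\star u\|_{-1}\leq C\|u\|_{H^3(\Omega)}$, interpolation yields \eqref{V1}.
By the Green formula and the trace inequality
$\|w\|^2_{L^2(\partial\Omega)}\leq C\|w\|\|w\|_{H^1(\Omega)}$,
\begin{align*}
|\l u,\phi\r_2|
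&=\Big|\int_{\partial\Omega}\Delta u\,\partial_{\boldsymbol n}\phi
-\int_\Omega\nabla\Delta u\cdot\nabla\phi\Big|\\
&\leq C\big(\|u\|_2\|\phi\|_2\|u\|_{H^3(\Omega)}\|\phi\|_1\big)^{1/2}
+C\|u\|_{H^3(\Omega)}\|\phi\|_1,
\end{align*}
which implies \eqref{V2}. The choice $\Omega=(0,1)$ gives \eqref{PROB}, with any
combination of hinged and clamped ends.

\subsection{Formulation of the problem}
For $f\in V^*$ and $g\in H^{-2}$, we look for
$z=(u,v,\theta)\in C([0,\infty),\H)$, with $v=\pt u$, such that
\begin{equation}
\label{BASE}
\begin{cases}
\ddt\l Mv,\phi\r+\l u,\phi\r_2-\l\theta,B\phi\r
+\big(\beta+\|u\|_1^2\big)\l u,\phi\r_1=\l f,\phi\r,\\
\noalign{\vskip1mm}
\ddt\l\theta,\psi\r+\l\theta+v,B\psi\r=\l g,\psi\r,
\end{cases}
\end{equation}
for all $\phi\in V$ and $\psi\in H^2$. An integration in time shows that no
larger class of sources is compatible with such solutions. We set
$$h=f+g\in V^*,\qquad u_h=A_\star^{-1}h,\qquad\theta_g=B^{-1}g,\qquad
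z_\circ=(u_h,0,\theta_g).$$
The linear part of the system is the operator
$$\bA(u,v,\theta)=\big(v,M^{-1}(B\theta-A_\star u),-B(\theta+v)\big),\qquad
\D(\bA)=A_\star^{-1}H_\gamma^*\times V\times H^2.$$
For plates, results like the next one are well known~\cite{AL,KIM,LR}.
We give a proof valid under \eqref{V1}-\eqref{V2}.

\begin{lemma}
\label{LIN}
The operator $\bA$ generates an exponentially stable contraction semigroup
$T(t)$ on $\H$. If $\gamma=0$, then $T(t)$ is analytic, and compact for $t>0$.
\end{lemma}

\begin{proof}
We work in the complexified spaces, where
$\Re\l\bA z,z\r_\H=-\|\theta\|_1^2$. The equation $\bA z=(a,b,c)$ has the unique
solution $v=a$, $\theta=-a-B^{-1}c$, $u=A_\star^{-1}(B\theta-Mb)$. Hence $\bA$
has a compact inverse and generates a contraction semigroup. If
$\bA z=\ii\lambda z$ with $\lambda\in\R$, we find in turn $\theta=0$, $v=0$ and
$u=0$. So the imaginary axis lies in the resolvent set.

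Put $\varrho=|\lambda|$ if $\gamma=0$, and $\varrho=1$ otherwise. By the
resolvent criteria for exponential stability and analyticity
\cite[\S1.3]{LZ}, it is enough to show that
$\varrho\|(\ii\lambda-\bA)^{-1}\|$ is bounded as $|\lambda|\to\infty$;
compactness then follows from analyticity and the compactness of $\bA^{-1}$.
If the bound fails, then along a sequence $|\lambda|\to\infty$ there are unit
vectors $z=(u,v,\theta)\in\D(\bA)$ with
\begin{align}
\label{R1}\ii\lambda u-v&=o(\varrho)\quad\text{in }V,\\
\label{R2}\ii\lambda Mv+A_\star u-B\theta&=o(\varrho)\quad\text{in }H_\gamma^*,\\
\label{R3}\ii\lambda\theta+B\theta+Bv&=o(\varrho)\quad\text{in }H.
\end{align}
In particular, $\|\theta\|_1^2=o(\varrho)$. From \eqref{R1} and \eqref{R3},
\begin{equation}
\label{R4}
\ii\lambda(\theta+Bu)+B\theta=o(|\lambda|)\quad\text{in }H.
\end{equation}
Thus $\|\theta\|_2=O(|\lambda|)$, and \eqref{R2} gives $A_\star u=O(|\lambda|)$
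in $H_\gamma^*$. Using \eqref{V1} when $\gamma=0$, we get in both cases
$\|A_\star u\|_{-1}=O(|\lambda|\varrho^{-1/2})$. Therefore
$\l u,\theta\r_2=o(|\lambda|)$ by \eqref{V2}. Multiplying \eqref{R4} by
$\theta+Bu$, we obtain $\|\theta+Bu\|\to0$, and then $\|\theta\|_2=o(|\lambda|)$.
Now \eqref{R1} yields
$$|\l\theta,Bu\r|\leq|\lambda|^{-1}|\l B\theta,v\r|+o(1)\to0,$$
so $\|\theta\|^2+\|u\|_2^2\to0$. Finally, $\|v\|_2=O(|\lambda|)$, and testing
\eqref{R2} with $v$ gives $|v|_\gamma\to0$. This contradicts $\|z\|_\H=1$.
\end{proof}

The nonlinearity
$$\F(z)=\big(0,-(\beta+\|u\|_1^2)M^{-1}Bu,0\big)$$
is a continuous polynomial map of $\H$ into itself. By a solution we mean a
continuous solution of
\begin{equation}
\label{MILD}
z(t)=z_\circ+T(t)(z(0)-z_\circ)+\int_0^tT(t-\tau)\F(z(\tau))\,\d\tau.
\end{equation}
We also introduce the functionals
\begin{align*}
W(u)&=\tfrac12\|u\|_2^2+\tfrac14\big(\beta+\|u\|_1^2\big)^2-\l h,u\r,\\
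\L(z)&=W(u)+\tfrac12|v|_\gamma^2+\tfrac12\|\theta-\theta_g\|^2.
\end{align*}

\begin{proposition}
\label{EU}
Equation \eqref{MILD} defines a strongly continuous semigroup $S(t)$ of
$C^\infty$ maps on $\H$, whose trajectories satisfy \eqref{BASE}. Orbits of
bounded sets are bounded, and $\L(S(t)z)<\L(z)$ for all $t>0$, unless $z$ is
stationary.
\end{proposition}

\begin{proof}
Local solvability and smooth dependence on the data follow from the contraction
principle and the implicit function theorem. For data in $z_\circ+\D(\bA)$ the
solution is classical, and it satisfies \eqref{BASE} and
$\ddt\L=-\|\theta-\theta_g\|_1^2$. By density, every solution satisfies
\eqref{BASE} and
$$\L(z(t))+\int_0^t\|\theta(\tau)-\theta_g\|_1^2\,\d\tau\leq\L(z(0)).$$
Since $\L$ is coercive and bounded on bounded sets, solutions are global and
orbits of bounded sets are bounded. If $\L(z(t))=\L(z(0))$, then
$\theta=\theta_g$ on $[0,t]$. The second equation forces $v=0$ there, and $z$ is
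constant.
\end{proof}

\section{The Global Attractor}

\noindent
Since $V$ is dense and compactly embedded in $H^1$, there is an orthonormal basis
$\{e_n\}\subset V$ of $H^1$ such that
$$A_\star e_n=\mu_nBe_n,\qquad 0<\mu_1\leq\mu_2\leq\cdots\to\infty.$$
The numbers $\mu_n$ are the {\it buckling loads}. If $V=H^2$, they are the
square roots of the eigenvalues of $A$. Let $h_n=\l h,e_n\r$, so that
$\sum h_n^2/\mu_n=\|h\|_{V^*}^2$, and define
$$\Psi(q)=q+\beta+\sum_{n:\,h_n\neq0}\frac{h_n^2}{(\mu_n-q)^2}.$$
This function is continuous from $\R$ to $(-\infty,\infty]$ and smooth off its
poles. It tends to $-\infty$ as $q\to-\infty$, and it is positive for
$q>-\beta$. Hence it has a largest zero $\bar q$, and $\Psi'(\bar q)\geq0$.
We will see that $\bar q$ is the largest value taken by the axial compression
$-\beta-\|u\|_1^2$ at an equilibrium. We set
\begin{equation}
\label{DIM}
d=\#\{n:\mu_n<\bar q\}.
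\end{equation}

\begin{theorem}
\label{MAIN}
Let $\beta\in\R$, $\gamma\geq0$, $f\in V^*$ and $g\in H^{-2}$. Then $S(t)$ has
a connected global attractor $\A$, and $\A-z_\circ$ is bounded in $\V$.
Moreover, there is $C\geq1$, depending on the data, such that
\begin{equation}
\label{COVER}
C^{-1}\eps^{-d}\leq N_\eps(\A)\leq C\eps^{-d},\quad\forall\eps\in(0,1].
\end{equation}
If $d=0$, then $\A$ is a single point. If $d\geq1$, it contains a $C^1$ embedded
$d$-dimensional cube.
\end{theorem}

Here, as usual, the global attractor is the compact set with $S(t)\A=\A$ which
attracts all bounded sets. When $f,g\in H$ we have $z_\circ\in\V$, so that $\A$
itself is bounded in $\V$. In particular, the theorem contains
\cite[Theorem~4.1]{GNPP} and its rotational version. The following consequence is
immediate.

\begin{corollary}
The topological, Hausdorff and fractal dimensions of $\A$ are all equal to $d$.
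In particular, they do not depend on $\gamma$. The $d$-dimensional Hausdorff
measure of $\A$ is positive and finite.
\end{corollary}

We also obtain the best possible bound in terms of $\beta$ alone.

\begin{corollary}
\label{BETA}
Let $n_\beta=\#\{n:\mu_n<-\beta\}$. Then $\dim_F\A\leq n_\beta$ for all $f$, $g$
and $\gamma$. For each $\beta$, equality holds if $\|f+g\|_{V^*}$ is small enough.
\end{corollary}

Indeed, $\bar q\leq-\beta$. Conversely, if $n_\beta\geq1$ and
$q\in(\mu_{n_\beta},-\beta)$ is fixed, then $\Psi(q)<0$ for small $h$, whence
$\bar q>q$.

\begin{remark}
For the hinged beam, $\mu_n=n^2\pi^2$ and $e_n=\sqrt2\,(n\pi)^{-1}\sin n\pi x$.
If $f+g=0$ and $\beta<0$, the dimension is therefore
$\lceil\sqrt{-\beta}/\pi\rceil-1$. The load does matter: if $h\neq0$ is
multiplied by a large enough constant, then $\Psi>0$ on $[\mu_1,\infty)$, and the
attractor reduces to a point.
\end{remark}

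\section{A Covering Theorem for Gradient Systems}

\noindent
In this section $X$ is a real Hilbert space with norm $\|\cdot\|$, and $\bB_R$ is
its closed ball of radius $R$ about zero. We write $I=[0,1]$. Let $F:X\to X$ be
of class $C^\infty$, let $K$ be a nonempty compact set with $F(K)=K$, and let
$\St$ be the set of fixed points in $K$. We assume the following.
\begin{itemize}
\item[(G1)] There is a continuous $\L:K\to\R$ with $\L(Fz)<\L(z)$ for all
$z\in K\setminus\St$.
\item[(G2)] For $s\in\St$, the essential spectral radius of $DF(s)$ is less than
one. The total algebraic multiplicity $k(s)$ of its eigenvalues of modulus at
least one is locally constant on $\St$.
\end{itemize}

\begin{theorem}
\label{ABS}
Assume {\rm (G1)-(G2)}.
\begin{itemize}
\item[(i)] We have $\dim_FK\leq\max_{s\in\St}k(s)$.
\item[(ii)] Let $d\geq1$, and let $K_0$ be a relatively open subset of $K$ which,
for every $r\in\N$, is contained in the image of a $C^r$ map $I^d\to X$.
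If $k(s)\leq d-1$ on $\St\setminus K_0$, then $N_\eps(K)\leq C\eps^{-d}$ for all
$\eps\in(0,1]$.
\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $K$ is a global attractor whose fixed points are hyperbolic and of
finite index. Then $\St$ is finite, (G2) holds, and $K$ contains the local
unstable manifolds. By (i), the fractal and Hausdorff dimensions of $K$ both
equal the largest index, as claimed in the introduction.
\end{remark}

\subsection{Preliminaries}
We will use the following consequence of (G1). On a compact set
$K'\subset K\setminus\St$ the function $\L-\L\circ F$ is bounded away from zero.
Hence {\it the number of visits of an orbit in $K$ to $K'$ is bounded,
independently of the orbit.}

Let $P(s)$ be the spectral projection of $L(s)=DF(s)$ relative to
$\{|\zeta|\geq1\}$, and let $Q(s)=1-P(s)$. Given $s\in\St$, choose $0<a<b<1$
such that $L(s)$ has no spectrum in $\{a\leq|\zeta|<1\}$. For $s'\in\St$ near
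$s$, the spectrum of $L(s')$ avoids $\{a\leq|\zeta|\leq b\}$, and its outer part
has multiplicity $k(s)=k(s')$. So this part lies in $\{|\zeta|\geq1\}$.
It follows that $P$ is continuous on $\St$ and, by compactness, that $a$ and $b$
can be taken independent of $s$. Integrating the resolvent over the circles of
radii $a$ and $b$, we find
$$\|L(s)^mQ(s)\|\leq Ca^m,\qquad\|L(s)^{-m}P(s)\|\leq Cb^{-m},$$
where the inverse is taken on the range of $P(s)$. Replacing $F$ by $F^m$ alters
neither $\St$, nor $k$, nor the hypotheses. Taking $m$ large and
$\lambda=(ab)^{m/2}$, we may therefore assume that, for some $\lambda\in(0,1)$,
\begin{equation}
\label{GAP}
\|L(s)Q(s)\|\leq\frac\lambda4,\qquad\|L(s)^{-1}P(s)\|\leq\frac1{4\lambda},
\quad\forall s\in\St.
\end{equation}
We then fix $\Lambda\geq1$ and $\rho_0>0$ such that $\|DF\|\leq\Lambda$ within
distance $\rho_0$ from $K$.

\subsection{Reparametrizations}
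The next two lemmas are the argument of Yomdin and Gromov~\cite{GRO,YOM}.
We give the proofs in order to show that the dimension of $X$ plays no role.
Given integers $k\geq0$ and $r\geq1$, we call {\it $(k,r)$-cell} the image of a
$C^r$ map $\psi:I^k\to X$ with $\|D^l\psi\|\leq1$ for $1\leq l\leq r$. A cell is
covered by $C\eps^{-k}$ balls of radius $\eps\leq1$, with $C=C(k)$.

We need the Yomdin-Gromov algebraic lemma~\cite{BUR,GRO}: {\it a compact
semialgebraic set $Z\subset[-1,1]^m$ of dimension at most $k$ is the union of the
images of $C^r$ maps $I^k\to Z$ whose derivatives of orders $1,\dots,r$ are
bounded by one, the number of maps being bounded in terms of $m$, $r$, and the
number and degrees of the polynomials defining $Z$.} (Smoothness up to the
boundary of $I^k$ follows from the interior statement with $r+1$ in place of $r$.)

\begin{lemma}
\label{ONE}
Let $\sigma:I^k\to X$ be of class $C^r$, with $\|D^r\sigma\|\leq R$ for some
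$R\geq1$. Then $\sigma(I^k)\cap\bB_1$ is covered by at most $c(k,r)R^{k/r}$
$(k,r)$-cells contained in $\bB_2$.
\end{lemma}

\begin{proof}
All the constants in this proof depend only on $k$ and $r$. Splitting $I^k$ into
$\lceil R^{1/r}\rceil^k$ equal cubes and rescaling, we reduce to $R=1$. Let $p$
be the Taylor polynomial of $\sigma$ of degree $r-1$ at zero. Then
$\|D^l(\sigma-p)\|\leq c$ for $0\leq l\leq r$. The coefficients of $p$ span a
Euclidean space of dimension at most $\binom{k+r}{k}$, so the algebraic lemma
applies to
$$\big\{(x,p(x)/(1+c)):x\in I^k,\ \|p(x)\|\leq1+c\big\}.$$
We obtain a bounded number of maps $\phi:I^k\to I^k$ whose images cover
$\sigma^{-1}(\bB_1)$, and such that $\phi$ and $p\circ\phi$ have bounded
derivatives of orders $1,\dots,r$. The same is then true of
$\sigma\circ\phi=p\circ\phi+(\sigma-p)\circ\phi$. A further subdivision into a
bounded number of cubes gives cells of diameter at most one. We keep those which
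meet $\bB_1$.
\end{proof}

For $\sigma:I^k\to X$ and $\delta>0$, let $Y_n(\sigma,\delta)$ be the set of the
points $F^ny$ such that $y\in\sigma(I^k)$ and, for some $z\in K$,
$$\|F^jy-F^jz\|\leq\delta,\quad 0\leq j\leq n.$$

\begin{lemma}
\label{YOMDIN}
For every $k\geq0$ and $\eta>0$ there are $r>2k$ and $\delta>0$ with the
following property. If $\sigma:I^k\to X$ is of class $C^r$, then
$Y_n(\sigma,\delta)$ is covered by at most $C\e^{\eta n}$ $(k,r)$-cells, with $C$
independent of $n$.
\end{lemma}

\begin{proof}
Choose $r>2k$ with $\Lambda^{k/r}\leq\e^{\eta/3}$. For $m\in\N$ and $z\in K$, put
$$F_z(x)=\frac{F^m(z+2\delta x)-F^m(z)}{2\delta}.$$
Since $K$ is compact, we can take $\delta=\delta(m)$ so small that
$F,\dots,F^m$ have bounded derivatives up to order $r$ within distance $4\delta$
from $K$, and $\|D^lF_z\|\leq\Lambda^m$ on $\bB_2$ for $1\leq l\leq r$.
If $\psi$ parametrizes a cell in $\bB_2$, the chain rule gives
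$\|D^r(F_z\circ\psi)\|\leq c(r)\Lambda^m$. By Lemma~\ref{ONE}, the set
$F_z(\psi(I^k))\cap\bB_1$ is covered by $c_1(k,r)\Lambda^{mk/r}$ cells in
$\bB_2$. We fix $m$ so large that this number is at most $\e^{2\eta m/3}$.

For $z\in K$, let $D_n(z)$ be the set of $y\in\sigma(I^k)$ with
$\|F^jy-F^jz\|\leq2\delta$ for $0\leq j\leq n$. Write $n=im+j$ with $0\leq j<m$.
We apply Lemma~\ref{ONE} to $(\sigma-z)/2\delta$, and then the previous step at
the points $z,F^mz,\dots,F^{(i-1)m}z$. In this way,
$$\big(F^{im}(D_n(z))-F^{im}z\big)/2\delta$$
is covered by $C\e^{2\eta n/3}$ cells in $\bB_2$. Undoing the rescaling, applying
$F^j$ and subdividing, we cover $F^n(D_n(z))$ by $C\e^{2\eta n/3}$ cells, with
$C$ independent of $n$ and $z$.

By (G1), the nonwandering set of $F_{|K}$ is $\St$, where $F$ is the identity.
Hence $F_{|K}$ has zero topological entropy \cite[Corollary~8.6.1]{WAL}. This
means that there are at most $C\e^{\eta n/3}$ points $z\in K$ such that every
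orbit in $K$ stays within $\delta$ of the orbit of one of them up to time $n$.
The corresponding sets $F^n(D_n(z))$ cover $Y_n(\sigma,\delta)$.
\end{proof}

\subsection{Shadowing}
We next show that an orbit which lingers near the fixed points is exponentially
approximated by an orbit issuing from one of finitely many flat discs.

\begin{lemma}
\label{SHADOW}
Let $\St_1\subset\St$ be compact and nonempty, with $k(s)\leq k$ on $\St_1$.
There are $\delta_0>0$ and finitely many affine maps $\sigma_i:I^k\to X$ with the
following property. If $z_j=F^jz_0\in K$ lies within $\delta_0$ of $\St_1$ for
$0\leq j\leq n$, then there is $y\in\bigcup_i\sigma_i(I^k)$ such that
$$\|F^jy-z_j\|\leq\lambda^j,\quad 0\leq j\leq n.$$
\end{lemma}

\begin{proof}
Let $c_0\geq1$ bound the norms of $P$ and $Q$ on $\St$. Let $\rho\leq1/2$ be
small, and put $\delta_0=\rho/(8c_0)$. Take a finite $\delta_0$-net in $\St_1$.
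For each point $s$ of the net, take an affine map on $I^k$ whose image contains
$s+(P(s)X\cap\bB_2)$. These are the maps $\sigma_i$.

Choose $s_j$ in the net with $\|z_j-s_j\|\leq2\delta_0$, and write
$L_j,P_j,Q_j$ for the operators at $s_j$. Since $Fs_j=s_j$, we have
$\|s_{j+1}-s_j\|\leq2(1+\Lambda)\delta_0$. Hence
$$U_j=P_{j+1}P_j+Q_{j+1}Q_j=1+(P_{j+1}-P_j)(P_j-Q_j)$$
tends to the identity as $\rho\to0$, uniformly with respect to all the choices.
Besides, $U_jP_j=P_{j+1}U_j$. Define
$$T_j=U_jL_j,\qquad R_j=L_j^{-1}P_jU_j^{-1},\qquad
G_j(x)=F(z_j+x)-F(z_j)-T_jx.$$
Then $T_jQ_j=Q_{j+1}T_j$ and $T_jR_j=P_{j+1}$. We fix $\rho$ so small that, by
\eqref{GAP} and the continuity of $DF$,
$$\|T_jQ_j\|\leq\frac\lambda2,\qquad\|R_j\|\leq\frac1{2\lambda},\qquad
\|DG_j\|\leq\frac{\lambda}{8c_0}\ \text{ on }\bB_{2\rho}.$$

Consider the sequences $(a_j,b_j)\in Q_jX\times P_jX$, $0\leq j\leq n$, with the
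norm $\max_j\lambda^{-j}\max\{\|a_j\|,\|b_j\|\}$. On the ball of radius $\rho$,
setting $x_j=a_j+b_j$, we define a map by
\begin{align*}
a_0'&=Q_0(s_0-z_0),& a'_{j+1}&=T_ja_j+Q_{j+1}G_j(x_j),\\
b_n'&=0,& b_j'&=R_j\big(b_{j+1}-G_j(x_j)\big),
\end{align*}
for $0\leq j<n$. Its Lipschitz constant is at most $3/4$, and the image of zero
has norm at most $2c_0\delta_0=\rho/4$. So it has a fixed point, for which
$$x_{j+1}=T_jx_j+G_j(x_j)=F(z_j+x_j)-z_{j+1}.$$
Thus $y=z_0+x_0$ satisfies $\|F^jy-z_j\|=\|x_j\|\leq\lambda^j$. Finally,
$Q_0(y-s_0)=0$ and $\|y-s_0\|\leq2$.
\end{proof}

Given a relatively open, possibly empty, set $K_0\subset K$, we put
$$Z_n=\{F^nz:\ z,Fz,\dots,F^nz\in K\setminus K_0\}.$$
In the next lemma, it is essential that $c$ does not depend on $\eta$.

\begin{lemma}
\label{KEY}
Let $k\geq0$, and assume that $k(s)\leq k$ on $\St_1=\St\setminus K_0$. There is
$c>0$ such that, for every $\eta>0$,
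$$N_{\e^{-cn}}(Z_n)\leq C_\eta\e^{(ck+\eta)n},\quad\forall n\geq0.$$
\end{lemma}

\begin{proof}
It suffices to consider large $n$. If $\St_1$ is empty, so is $Z_n$ for large
$n$. Otherwise, take $\delta_0$ and $\sigma_i$ from Lemma~\ref{SHADOW}. The set
$$K'=\{z\in K\setminus K_0:{\rm dist}(z,\St_1)\geq\delta_0\}$$
is compact and disjoint from $\St$, so no orbit in $K$ visits it more than $J$
times, for some $J$. Choose an integer $\kappa\geq2$ with
$\Lambda\lambda^{\kappa-1}\leq\e^{-2}$, and set
$$c=\kappa^{-(2J+1)},\qquad n_0=\lfloor cn\rfloor.$$
Given $\eta$, take $r$ and $\delta$ from Lemma~\ref{YOMDIN} with $\eta/2$ in
place of $\eta$, and choose $j_0$ with $\lambda^{j_0}\leq\delta$. Let $n$ be so
large that $n_0>j_0$ and
$$\e^{-2n_0}\leq\min\big\{\rho_0,\delta,\tfrac12\e^{-cn}\big\}.$$

Let $z_{-n},\dots,z_0$ be an orbit segment in $K\setminus K_0$. The $J+1$
intervals $[\kappa^{2l}n_0,\kappa^{2l+1}n_0]$, $0\leq l\leq J$, are disjoint and
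contained in $[0,n]$. Hence one of them, say $[m,\kappa m]$, contains no $j$ with
$z_{-j}\in K'$. By Lemma~\ref{SHADOW}, there is $y$ in some $\sigma_i(I^k)$ with
$$\|F^jy-z_{j-\kappa m}\|\leq\lambda^j,\quad0\leq j\leq(\kappa-1)m.$$
In each of the remaining $m$ steps the distance grows at most by the factor
$\Lambda$, so it stays below
$\Lambda^m\lambda^{(\kappa-1)m}\leq\e^{-2n_0}$. Therefore
$$\|F^{\kappa m}y-z_0\|\leq\tfrac12\e^{-cn}\qquad\text{and}\qquad
F^{\kappa m}y\in Y_{\kappa m-j_0}(F^{j_0}\circ\sigma_i,\delta).$$
We conclude that $Z_n$ lies within $\frac12\e^{-cn}$ of
$\bigcup_i\bigcup_{j\leq n}Y_j(F^{j_0}\circ\sigma_i,\delta)$. By
Lemma~\ref{YOMDIN}, this set is covered by $C(n+1)\e^{\eta n/2}$ cells, and each
cell is covered by $C\e^{ckn}$ balls of radius $\frac12\e^{-cn}$.
\end{proof}

\subsection{Proof of Theorem \ref{ABS}}
If $K_0$ is empty, then $Z_n=K$. Lemma~\ref{KEY} with $k=\max_\St k(s)$ gives
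$\dim_FK\leq k+\eta/c$ for every $\eta>0$. This proves (i).

For (ii), we use Lemma~\ref{KEY} with $k=d-1$ and $\eta=c/8$. Setting
$\eps_n=\e^{-cn}$, we have
\begin{equation}
\label{ZN}
N_{\eps_n}(Z_n)\leq C\e^{\eta n}\eps_n^{1-d}.
\end{equation}
Take $r>2d$ and $\delta$ from Lemma~\ref{YOMDIN}, applied with $k=d$ and the same
$\eta$. Let $\sigma:I^d\to X$ be a $C^r$ map whose image contains $K_0$. Then
$F^{n+1}(K_0)\subset Y_{n+1}(\sigma,\delta)$ is covered by $C\e^{\eta n}$
$(d,r)$-cells.

Given $\eps\in(0,1]$, let $m\geq0$ be the least integer with $\eps_m\leq\eps$.
Following a backward orbit in $K$ until it first meets $K_0$, we see that
$$K\subset K_0\cup Z_m\cup\bigcup_{0\leq n<m}\big(Z_n\cap F^{n+1}(K_0)\big).$$
The first two sets are covered by $C\eps^{-d}$ balls of radius $\eps$, since
$\sigma$ is Lipschitz and \eqref{ZN} holds.

Let $n<m$, and consider the intersection of a $(d,r)$-cell with a ball of radius
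$\eps_n$. We rescale the ball to $\bB_1$ and apply Lemma~\ref{ONE} with
$R=1/\eps_n$. Since $d/r<1/2$, the intersection is covered by $C\eps_n^{-1/2}$
images of $I^d$ under maps with Lipschitz constant $\eps_n$, and so by
$C\eps_n^{-1/2}(\eps_n/\eps)^d$ balls of radius $\eps$. Summing over the cells
and over the balls in \eqref{ZN}, we obtain
$$N_\eps\big(Z_n\cap F^{n+1}(K_0)\big)\leq C\e^{2\eta n}\eps_n^{1/2}\eps^{-d}
=C\e^{-cn/4}\eps^{-d}.$$
The sum over $n$ is at most $C\eps^{-d}$.\qed

\section{Proof of the Main Result}

\noindent
We will apply Theorem~\ref{ABS}\,(ii) to $F=S(1)$ and $K=\A$, taking for $K_0$ a
neighborhood in $\A$ of the equilibrium of highest energy.

\subsection{The stationary points}
The set $\St$ of stationary points consists of the vectors $(u,0,\theta_g)$ with
$W'(u)=0$. Writing $u=\sum u_ne_n$, this equation reads (cf.\ \cite{CZGP})
\begin{equation}
\label{STAT}
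(\mu_n-q)u_n=h_n\quad\forall n,\qquad q=-\beta-\|u\|_1^2.
\end{equation}
Let $E_q$ be the span of the $e_n$ with $\mu_n=q$, so that $E_q=\{0\}$ if there
are none. The solutions of \eqref{STAT} with a given $q$ are exactly
\begin{equation}
\label{SPHERE}
u=\sum_{n:\,h_n\neq0}\frac{h_n}{\mu_n-q}\,e_n+y,\qquad y\in E_q,\quad
\|y\|_1^2=-\Psi(q).
\end{equation}
In particular $q\leq\bar q$, and $q$ is either a buckling load or a zero of
$\Psi$. On every interval free of poles, $\Psi$ is strictly convex, unless $h=0$
and $\Psi(q)=q+\beta$. So only finitely many values of $q$ occur, and $\St$ is a
finite disjoint union of compact sets $\St_q$, each of which is a point or a
sphere. The value $\bar q$ gives a single point
$$\bar s=(\bar u,0,\theta_g).$$

For a solution $u$ of \eqref{STAT}, we introduce the symmetric forms on $V$
$$D_q(w,\phi)=\l w,\phi\r_2-q\l w,\phi\r_1,\qquad
\Q_u(w,\phi)=D_q(w,\phi)+2\l u,w\r_1\l u,\phi\r_1.$$
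The second one is the Hessian of $W$ at $u$. We denote by $N_u$ its kernel, and
by $i(u)$ its index, that is, the largest dimension of a subspace where it is
negative definite.

If $\Psi(q)=0$, we also set $\xi=\sum_{h_n\neq0}h_n(\mu_n-q)^{-2}e_n\in V$ and
$a=\l u,\xi\r_1$. Then, for all $\phi\in V$,
\begin{equation}
\label{XI}
D_q(\xi,\phi)=\l u,\phi\r_1,\qquad1+2a=\Psi'(q),\qquad
\Q_u(\xi,\phi)=\Psi'(q)\l u,\phi\r_1.
\end{equation}

\begin{lemma}
\label{STATIC}
The following statements hold.
\begin{itemize}
\item[(i)] If $\Psi'(\bar q)>0$, then $i(\bar u)=d$, and $\l\bar u,\phi\r_1=0$
for all $\phi\in N_{\bar u}$.
\item[(ii)] If $\Psi'(\bar q)=0$, then $i(\bar u)=d-1$, and
$\l\bar u,\phi\r_1\neq0$ for some $\phi\in N_{\bar u}$.
\item[(iii)] Every solution $u\neq\bar u$ of \eqref{STAT} satisfies
$$W(u)<W(\bar u)\qquad\text{and}\qquad i(u)+\dim N_u\leq d-1.$$
\item[(iv)] The numbers $W(u)$, $i(u)$ and $\dim N_u$ are constant on each $\St_q$.
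\end{itemize}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that $\Psi(q)=0$ and $\Psi'(q)\leq0$, so
that $a<0$. By \eqref{XI}, the splitting
$$V=\R\xi\oplus\{\phi\in V:\l u,\phi\r_1=0\}$$
is orthogonal for both $D_q$ and $\Q_u$. The two forms agree on the second
summand, while $D_q(\xi,\xi)=a$ and $\Q_u(\xi,\xi)=a\Psi'(q)$. So, in passing from
$D_q$ to $\Q_u$, exactly one negative direction is lost. It becomes null if
$\Psi'(q)=0$, and positive if $\Psi'(q)<0$. Since $D_{\bar q}$ has index $d$,
this proves (ii), with $\phi=\xi$.

To prove (i), put $\tau=2/(1+\sqrt{1+2a}\,)$ and $Uw=w+\tau\l\bar u,w\r_1\xi$.
Then $2\tau+a\tau^2=2$, whence $\Q_{\bar u}(w,w)=D_{\bar q}(Uw,Uw)$. The map $U$
is invertible, because $1+a\tau=\sqrt{\Psi'(\bar q)}>0$. It is the identity on
$E_{\bar q}=\ker D_{\bar q}$, which is orthogonal to $\bar u$ in $H^1$. Thus
$i(\bar u)=d$ and $N_{\bar u}=E_{\bar q}$.

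We turn to (iii), where $q<\bar q$. Put $w=\bar u-u$. Expanding $W$ at the two
critical points, we get
\begin{align*}
W(\bar u)-W(u)&=\tfrac12D_q(w,w)+\tfrac14(\bar q-q)^2,\\
W(u)-W(\bar u)&=\tfrac12D_{\bar q}(w,w)+\tfrac14(\bar q-q)^2.
\end{align*}
By subtraction, as in constrained least squares problems~\cite{GAN},
$$W(\bar u)-W(u)=\tfrac14(\bar q-q)\|w\|_1^2>0.$$

Next, $i(u)+\dim N_u$ does not exceed the codimension of any subspace on which
$\Q_u$ is positive definite. One such subspace is the closed span $V_+$ of the
$e_n$ with $\mu_n>q$. Its codimension is $m=\#\{n:\mu_n\leq q\}\leq d$. If a
buckling load lies in $(q,\bar q)$, then $m\leq d-1$, and we are done. If
$y\neq0$ in \eqref{SPHERE}, then $y\in\ker D_q$ and $\l u,y\r_1\neq0$. So $\Q_u$
is positive definite on $V_+\oplus\R y$, which has codimension $m-1$. In the
remaining case, $q$ and $\bar q$ are two zeros of $\Psi$ with no pole between
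them. Then $\Psi'(q)<0$ by strict convexity, and the initial observation gives
$i(u)+\dim N_u=m-1$.

Finally, if $\St_q$ is nonempty, then $h$ vanishes on $E_q$. Hence the orthogonal
transformations of $E_q$, extended by the identity on the other $e_n$, preserve
$W$. They act transitively on the solutions \eqref{SPHERE}, and (iv) follows.
\end{proof}

\subsection{Existence and regularity}
For fixed $t,R>0$, the set of the vectors
\begin{equation}
\label{DUH}
\int_0^tT(t-\tau)\big(0,M^{-1}\varphi(\tau),0\big)\d\tau,\qquad
\varphi\in C([0,t],H),\quad\|\varphi(\tau)\|\leq R,
\end{equation}
is precompact in $\H$. Indeed, if $\gamma>0$, then $M^{-1}:H\to H_\gamma$ is
compact, and the integrands range in a compact set. If $\gamma=0$, then for every
small $\delta$ the set lies within $R\delta$ of the image of a bounded set under
the compact operator $T(\delta)$.

By \eqref{MILD} and Lemma~\ref{LIN}, the semigroup is thus asymptotically smooth.
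It has a strict Lyapunov functional, orbits of bounded sets are bounded, and
$\St$ is bounded. Therefore \cite[\S3.8]{HAL} it has a connected global attractor
$\A$. This is the union of the bounded complete trajectories, each of which
approaches $\St$ as $t\to\pm\infty$.

Let $z(t)$ be a complete trajectory in $\A$, and put $\zeta=z-z_\circ$. Sending
the initial time to $-\infty$ in \eqref{MILD}, we get
$$\zeta(t)=\int_0^\infty T(\tau)\F(z(t-\tau))\,\d\tau.$$
We claim that $z$ is bounded in $C_b^j(\R,\H)$ for every $j$, uniformly with
respect to the trajectory.

Let $\gamma>0$. If $z\in C_b^j(\R,\H)$, then $u\in C_b^{j+1}(\R,H^1)$. Since
$M^{-1}B$ is bounded on $H^1$, the function $\F(z)$, and with it $z$, belongs to
$C_b^{j+1}(\R,\H)$. Let now $\gamma=0$. Convolution with an exponentially stable
analytic semigroup maps $C_b$ boundedly into the H\"older space $C_b^{1/2}$, and
$C_b^{j+1/2}$ into $C_b^{j+3/2}$ \cite[Chapter~4]{LUN}. The polynomial $\F$
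preserves the bounded sets of these spaces. In both cases, the claim follows by
induction.

A continuously differentiable mild solution is classical, so
$\bA\zeta=\pt\zeta-\F(z)$. As $\bA$ is closed, $\zeta$ and all its time
derivatives are bounded in $\D(\bA)$. Hence $u$, $\theta-\theta_g$ and all their
time derivatives are bounded in $H^2$. The equation
$$A_\star(u-u_h)=B(\theta-\theta_g)-M\ptt u-\big(\beta+\|u\|_1^2\big)Bu$$
and its time derivative now show that $u-u_h$ and $\pt u$ are bounded in
$\D(A_\star)$. Thus $\A-z_\circ$ is bounded in $\V$.

\subsection{The linearized system}
Let $s=(u,0,\theta_g)\in\St$. The derivative $DS(t)(s)$ is the semigroup
generated by $\bL=\bA+D\F(s)$. By \eqref{DUH}, it differs from $T(t)$ by a
compact operator, so its essential spectral radius is less than one for $t>0$.
Consequently \cite[\S V.3]{EN}, there is an invariant splitting
$$\H=E^{\rm u}\oplus E^{\rm c}\oplus E^{\rm s}.$$
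Here $E^{\rm u},E^{\rm c}\subset\D(\bA)$ are finite-dimensional and correspond to
the eigenvalues of $\bL$ with positive and zero real part, while the semigroup
decays exponentially on $E^{\rm s}$. The next lemma adapts the classical
Kelvin-Tait-Chetaev argument.

\begin{lemma}
\label{INDEX}
We have $\dim E^{\rm u}=i(u)$ and
$E^{\rm c}=\ker\bL=N_u\times\{0\}\times\{0\}$.
\end{lemma}

\begin{proof}
Along the classical solutions $(w,v,\vartheta)$ of the linearized system, the
form
$${\mathcal E}=\Q_u(w,w)+|v|_\gamma^2+\|\vartheta\|^2$$
satisfies $\ddt{\mathcal E}=-2\|\vartheta\|_1^2$. The same holds for its
Hermitian extension along complex solutions. If ${\mathcal E}$ is constant on a
time interval, then $\vartheta=0$ there, hence $v=0$, and the solution is
stationary.

Clearly $\ker\bL=N_u\times\{0\}\times\{0\}$, and this is also the kernel of
${\mathcal E}$. An eigenvalue $\ii\lambda\neq0$ would give a nonstationary
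solution $\e^{\ii\lambda t}z_0$. A Jordan block at zero would give a
nonstationary solution $z_1+tz_0$ with $z_0\in\ker\bL$. In both cases
${\mathcal E}$ would be constant. Hence $E^{\rm c}=\ker\bL$.

By density, ${\mathcal E}$ is nonincreasing along all solutions. Letting
$t\to\infty$, we see that ${\mathcal E}\geq0$ on $E^{\rm s}$, and so on
$E^{\rm c}\oplus E^{\rm s}$. Letting $t\to-\infty$, we see that ${\mathcal E}$ is
negative definite on $E^{\rm u}$. Thus $\dim E^{\rm u}$ is the index of
${\mathcal E}$, which is $i(u)$.
\end{proof}

\subsection{The unstable set of the highest equilibrium}
By Lemma~\ref{STATIC}, we can fix $\ell_0<\L(\bar s)$ larger than the values of
$\L$ on $\St\setminus\{\bar s\}$. Let
$$K_0=\{z\in\A:\L(z)>\ell_0\}.$$
If $\bar s$ is hyperbolic, the following lemma is a direct consequence of the
unstable manifold theorem. In general, one has to decide which central directions
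belong to the attractor.

\begin{lemma}
\label{TOP}
Let $d\geq1$. For every $r\geq2$ there are a $C^r$ embedded $d$-dimensional cube
$\Sigma\subset\A$ and $t_0\geq0$ such that $K_0\subset S(t_0)\Sigma$.
\end{lemma}

\begin{proof}
We use the splitting at $\bar s$, and we identify $E^{\rm c}$ with
$N=N_{\bar u}$, normed by $|x|=\|x\|_1$.

\smallskip
\noindent{\it Step 1. Reduction.}
We apply the center-unstable manifold theorem~\cite{CLU}. To the resulting
ordinary differential equation we apply the reduction theorem
\cite[Chapter~5]{SSTC}, with time reversed. Since $\F$ is $C^\infty$, both hold
with any finite degree of smoothness, and together they give the following.
There is a $C^{r+2}$ embedding $\Theta$ of a neighborhood of zero in
$N\times E^{\rm u}$ into $\H$, with $\Theta(0,0)=\bar s$, which carries the
solutions of a system
\begin{equation}
\label{RED}
\dot x=G(x),\qquad\dot y=\big(\bL+J(x,y)\big)y
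\end{equation}
into trajectories of $S(t)$. The maps $G$ and $J$ are of class $C^{r+2}$, with
$G(0)=0$, $DG(0)=0$ and $J(0,0)=0$. The vector $\Theta(x,0)-\bar s-x$ belongs to
$E^{\rm u}\oplus E^{\rm s}$ and is $O(|x|^2)$. Every trajectory which stays close
enough to $\bar s$ for all $t\leq0$ is the image of a solution of \eqref{RED}.

To compute $G$, write $z-\bar s=(w,v,\vartheta)$ and, for $\phi\in V$, set
$$\chi_\phi(w,v,\vartheta)=\l w,\phi\r_1+\l Mv,\phi\r+\l\vartheta,\phi\r,\qquad
p=2\l\bar u,w\r_1+\|w\|_1^2.$$
Adding the two equations of \eqref{BASE} with $\psi=\phi$, we find
\begin{equation}
\label{CHI}
\ddt\chi_\phi(z-\bar s)=-\l W'(\bar u+w),\phi\r
=-D_{\bar q}(w,\phi)-p\l\bar u+w,\phi\r_1.
\end{equation}
For the linearized system the right-hand side is $-\Q_{\bar u}(w,\phi)$. So, if
$\phi\in N$, the functional $\chi_\phi$ is conserved by the linearized system,
and it vanishes on $E^{\rm u}\oplus E^{\rm s}$. Along $z=\Theta(x,0)$ we then have
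$\chi_\phi(z-\bar s)=\l x,\phi\r_1$ and $w=x+O(|x|^2)$, and \eqref{CHI} becomes
\begin{equation}
\label{G}
\l G(x),\phi\r_1=-\|w\|_1^2\l\bar u,\phi\r_1-p\l w,\phi\r_1,
\quad\forall\phi\in N.
\end{equation}
We now determine the solutions of $\dot x=G(x)$ which tend to zero as
$t\to-\infty$.

\smallskip
\noindent{\it Step 2. The case $\Psi'(\bar q)>0$.}
Here $\bar u$ is orthogonal to $N$ in $H^1$. Hence $p=O(|x|^2)$ and
$G(x)=-px+O(|x|^4)$. In particular, $\pt z=O(|x|^3)$ in $\H$. Taking $\phi=\xi$ in
\eqref{CHI} and using \eqref{XI}, we obtain $\l\bar u,w\r_1+ap=O(|x|^3)$. By the
definition of $p$, this means that $(1+2a)p=|x|^2+O(|x|^3)$. Therefore
$$G(x)=-\frac{|x|^2x}{\Psi'(\bar q)}+O(|x|^4).$$
So $|x|$ decreases along small nonzero solutions, and only the zero solution
tends to zero as $t\to-\infty$. In this case we set $\Gamma=\{0\}$.

\smallskip
\noindent{\it Step 3. The case $\Psi'(\bar q)=0$.}
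Now the $H^1$-orthogonal projection $b$ of $\bar u$ onto $N$ is not zero, and
\eqref{G} gives
$$G(x)=-|x|^2b-2\l b,x\r_1x+O(|x|^3).$$
Write $x=\rho\omega$ with $|\omega|=1$, and put $\alpha=\l b,\omega\r_1$. In the
new time $\tau$ defined by $\d\tau=\rho\,\d t$, the equation becomes
\begin{equation}
\label{BLOW}
\rho'=\rho\big(-3\alpha+O(\rho)\big),\qquad\omega'=-b+\alpha\omega+O(\rho).
\end{equation}
This vector field is of class $C^r$ across $\rho=0$, because so is
$\rho^{-2}G(\rho\omega)$. The point $(0,-b/|b|)$ is a hyperbolic equilibrium of
\eqref{BLOW}. Its eigenvalues are $-|b|$ in the directions tangent to the sphere
(if any), and $3|b|$ in a transversal direction. So its local unstable manifold
is a $C^r$ curve $\omega=\omega_0(\rho)$. For $\rho_1>0$ small, we set
$$\Gamma=\{\rho\,\omega_0(\rho):0\leq\rho\leq\rho_1\}.$$
This is a $C^r$ embedded arc. The solutions starting on it remain on it for
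$t\leq0$, and tend to zero as $t\to-\infty$.

Conversely, let $x(t)\neq0$ tend to zero as $t\to-\infty$, with $|x(t)|<\rho_1$
for all $t\leq0$. Since $|\rho'|\leq C\rho$, also $\tau\to-\infty$. We have
$\alpha'=\alpha^2-|b|^2+O(\rho)$. Thus, for each small $\nu>0$ and all
sufficiently negative times, $\alpha'$ is below a negative constant whenever
$|\alpha|\leq|b|-\nu$. It follows that $\alpha$ tends either to $|b|$ or to $-|b|$
as $\tau\to-\infty$. In the first case $\rho'<0$ for all sufficiently negative
times, which is incompatible with $\rho\to0$. So $(\rho,\omega)\to(0,-b/|b|)$, and
$x(t)\in\Gamma$ for all sufficiently negative $t$. As a solution can leave
$\Gamma$ only through the endpoint where $|x|=\rho_1$, we conclude that
$x(0)\in\Gamma$.

\smallskip
\noindent{\it Step 4. Conclusion.}
Let $\Delta$ be a small closed cube centered at zero in $E^{\rm u}$, and put
$\Sigma=\Theta(\Gamma\times\Delta)$. By Lemmas~\ref{STATIC} and \ref{INDEX}, in
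both cases $\Sigma$ is a $C^r$ embedded cube of dimension $d$. If $\Gamma$ and
$\Delta$ are small enough, the solutions of \eqref{RED} starting in
$\Gamma\times\Delta$ tend to zero as $t\to-\infty$, because $J$ is small and the
eigenvalues of $\bL$ on $E^{\rm u}$ have positive real part. Hence
$\Sigma\subset\A$. By the previous steps, there is also a neighborhood
${\mathcal O}$ of $\bar s$ such that $z(0)\in\Sigma$ whenever the trajectory
$z(t)$ stays in ${\mathcal O}$ for $t\leq0$ and tends to $\bar s$ as
$t\to-\infty$.

Every complete trajectory in $\A$ emanates from $\St$. So, by
Lemma~\ref{STATIC}, $\bar s$ is the only maximum point of $\L$ on $\A$. By
compactness, there is $\ell_1\in(\ell_0,\L(\bar s))$ with
$\A\cap\{\L>\ell_1\}\subset{\mathcal O}$. The compact set
$\A\cap\{\ell_0\leq\L\leq\ell_1\}$ contains no stationary point. Hence there is
$t_0$ such that no trajectory stays in it during a time interval of length $t_0$.
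Consequently, a complete trajectory in $\A$ with $z(0)\in K_0$ lies in
${\mathcal O}$ for $t\leq-t_0$, and it tends to $\bar s$ as $t\to-\infty$.
Therefore $z(-t_0)\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
Existence and regularity were established in \S5.2. If $d=0$,
Lemma~\ref{STATIC}\,(iii) shows that $\St=\{\bar s\}$. Then $\L$ is constant along
every complete trajectory in $\A$, and $\A=\{\bar s\}$.

Let $d\geq1$. The cube $\Sigma\subset\A$ of Lemma~\ref{TOP} gives the lower bound
in \eqref{COVER}. For the upper bound, take $X=\H$, $F=S(1)$ and $K=\A$.
By Proposition~\ref{EU}, the map $F$ is of class $C^\infty$, its fixed points are
the stationary points, and (G1) holds. By Lemma~\ref{INDEX},
$$k(s)=i(u)+\dim N_u,\qquad s=(u,0,\theta_g)\in\St.$$
Hence (G2) follows from \S5.3 and Lemma~\ref{STATIC}\,(iv), while
Lemma~\ref{STATIC}\,(iii) gives $k(s)\leq d-1$ on $\St\setminus K_0$. Finally,
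since $S(t_0)$ is smooth, Lemma~\ref{TOP} shows that $K_0$ lies in a $C^r$ image
of $I^d$ for every $r$. Theorem~\ref{ABS}\,(ii) then yields
$N_\eps(\A)\leq C\eps^{-d}$.\qed

\begin{thebibliography}{99}

\bibitem{AL}
G. Avalos, I. Lasiecka,
{\it Exponential stability of a thermoelastic system without mechanical dissipation},
Rend.\ Istit.\ Mat.\ Univ.\ Trieste {\bf 28} (1997), suppl., 1--28.

\bibitem{BV}
A.V. Babin, M.I. Vishik,
{\it Attractors of evolution equations},
North-Holland, Amsterdam, 1992.

\bibitem{BCCL}
M.C. Bortolan, T. Caraballo, A.N. Carvalho, J.A. Langa,
{\it An estimate on the fractal dimension of attractors of gradient-like dynamical systems},
Nonlinear Anal.\ {\bf 75} (2012), 5702--5722.

\bibitem{BUC}
F. Bucci, I. Chueshov,
{\it Long-time dynamics of a coupled system of nonlinear wave and thermoelastic plate equations},
Discrete Contin.\ Dyn.\ Syst.\ {\bf 22} (2008), 557--586.

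\bibitem{BUR}
D. Burguet,
{\it A proof of Yomdin-Gromov's algebraic lemma},
Israel J.\ Math.\ {\bf 168} (2008), 291--316.

\bibitem{CLU}
S.-N. Chow, K. Lu,
{\it $C^k$ centre unstable manifolds},
Proc.\ Roy.\ Soc.\ Edinburgh Sect.\ A {\bf 108} (1988), 303--320.

\bibitem{CZGP}
M. Coti Zelati, C. Giorgi, V. Pata,
{\it Steady states of the hinged extensible beam with external load},
Math.\ Models Methods Appl.\ Sci.\ {\bf 20} (2010), 43--58.

\bibitem{DLPQ}
F. Dell'Oro, L. Liverani, V. Pata, R. Quintanilla,
{\it Global attractors for Moore-Gibson-Thompson thermoelastic extensible beams and Berger plates},
Nonlinear Anal.\ Real World Appl.\ {\bf 84} (2025), 104298.

\bibitem{EN}
K.-J. Engel, R. Nagel,
{\it One-parameter semigroups for linear evolution equations},
Springer, New York, 2000.

\bibitem{GAN}
W. Gander,
{\it Least squares with a quadratic constraint},
Numer.\ Math.\ {\bf 36} (1981), 291--307.

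\bibitem{GNPP}
C. Giorgi, M.G. Naso, V. Pata, M. Potomkin,
{\it Global attractors for the extensible thermoelastic beam system},
J.\ Differential Equations {\bf 246} (2009), 3496--3517.

\bibitem{GRO}
M. Gromov,
{\it Entropy, homology and semialgebraic geometry},
Ast\'erisque {\bf 145-146} (1987), 225--240.

\bibitem{HAL}
J.K. Hale,
{\it Asymptotic behavior of dissipative systems},
Amer.\ Math.\ Soc., Providence, 1988.

\bibitem{IKZ}
A.A. Ilyin, A.G. Kostianko, S.V. Zelik,
{\it Sharp bounds on the attractor dimensions for damped wave equations},
arXiv:2409.18801.

\bibitem{KIM}
J.U. Kim,
{\it On the energy decay of a linear thermoelastic bar and plate},
SIAM J.\ Math.\ Anal.\ {\bf 23} (1992), 889--899.

\bibitem{LM}
J.-L. Lions, E. Magenes,
{\it Non-homogeneous boundary value problems and applications, Vol.~I},
Springer, Berlin, 1972.

\bibitem{LR}
Z. Liu, M. Renardy,
{\it A note on the equations of a thermoelastic plate},
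Appl.\ Math.\ Lett.\ {\bf 8} (1995), 1--6.

\bibitem{LZ}
Z. Liu, S. Zheng,
{\it Semigroups associated with dissipative systems},
Chapman \& Hall/CRC, Boca Raton, 1999.

\bibitem{LUN}
A. Lunardi,
{\it Analytic semigroups and optimal regularity in parabolic problems},
Birkh\"auser, Basel, 1995.

\bibitem{POT}
M. Potomkin,
{\it Asymptotic behaviour of thermoviscoelastic Berger plate},
arXiv:0808.3685.

\bibitem{SSTC}
L.P. Shilnikov, A.L. Shilnikov, D.V. Turaev, L.O. Chua,
{\it Methods of qualitative theory in nonlinear dynamics, Part~I},
World Scientific, Singapore, 1998.

\bibitem{WAL}
P. Walters,
{\it An introduction to ergodic theory},
Springer, New York, 1982.

\bibitem{W}
S. Woinowsky-Krieger,
{\it The effect of an axial force on the vibration of hinged bars},
J.\ Appl.\ Mech.\ {\bf 17} (1950), 35--36.

\bibitem{YOM}
Y. Yomdin,
{\it Volume growth and entropy},
Israel J.\ Math.\ {\bf 57} (1987), 285--300.

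\bibitem{ZEL}
S. Zelik,
{\it Attractors. Then and now},
arXiv:2208.12101.

\end{thebibliography}

\end{document}
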